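\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Lg}{\widetilde{\mathfrak{g}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
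{\LARGE\bf Complete integrability of Lax hierarchies\\[1ex] on every coadjoint orbit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
A Lie dialgebra equips each of its coadjoint orbits with commuting Lax equations and a Lagrangian multiform, but it often supplies too few Hamiltonians for Liouville integrability. We prove that the missing Hamiltonians exist. For every algebraic Lie dialgebra and every coadjoint orbit, generic or not, the spectral invariants extend to a complete involutive family of algebraic functions. If the group of the dialgebra is split solvable, the family can be chosen rational and defined over the ground field. Our method also shows that the symmetric Toda flow is Liouville integrable, with rational integrals, on every coadjoint orbit of the triangular group. Deift, Li, Nanda and Tomei proved this for generic orbits in 1986. We obtain the same conclusion for all real semisimple Lie algebras and for the open and periodic Kostant--Toda chains. Rational Gaudin models are shown to be integrable by algebraic functions for arbitrary poles, orbits and constant term. These results follow from one theorem, which carries integrability from the cotangent bundle of a group to each of its coadjoint orbits. No classification of orbits is used.
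\end{abstract}

\tableofcontents

\section{Introduction}

The Adler--Kostant--Symes scheme \cite{Ad,Ko,Sy} and its extension to Lie dialgebras \cite{STS,RSTS} are the main general source of finite-dimensional Lax equations. A solution $R$ of the modified classical Yang--Baxter equation defines a second Lie bracket on a Lie algebra $\g$. The invariant functions of the first bracket then Poisson commute on every coadjoint orbit of the second. Caudrelier, Dell'Atti and Singh \cite{CDS} showed that the resulting hierarchy is variational. It derives from a Lagrangian multiform in the sense of Lobb and Nijhoff \cite{LN}, whose closure relation is equivalent to the involutivity of the Hamiltonians.

Involutivity is only half of Liouville integrability. An orbit of dimension $2n$ needs $n$ independent commuting functions, and the scheme does not promise them. As noted in \cite[Sections 3 and 4]{CDS}, this has to be checked model by model, usually by choosing a small orbit. The shortfall can be large: for the Toda flow on symmetric $N\times N$ matrices there are $N$ spectral invariants, while the orbits have dimension up to about $N^2/2$.

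For \emph{generic} orbits, this gap was filled by Deift, Li, Nanda and Tomei \cite{DLNT}, who found additional rational integrals by ``chopping'' the Lax matrix. Their theorem was extended to non-symmetric matrices in \cite{DLT}, to the full Kostant--Toda chain in \cite{EFS}, and to all simple Lie algebras by Gekhtman and Shapiro \cite{GS}. Periodic versions were treated in \cite{vMM,BA}. On other orbits the denominators of these integrals can vanish identically, and results are known for particular families. Among them are the small Toda orbits of \cite{Sy,GW} and some of the intermediate Toda systems of Damianou, Sabourin and Vanhaecke \cite{DSV}, who raised the question of integrability for that whole class. To our knowledge, the case of an arbitrary orbit has remained open, even for symmetric matrices. A case-by-case treatment is not available, since classifying the coadjoint orbits of triangular groups is a wild problem.

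We prove the following.
\begin{enumerate}
\item The Lax hierarchy of any algebraic Lie dialgebra is completely integrable on every coadjoint orbit, Theorem \ref{th_dialgebra}. The integrals are algebraic in general, and rational in the split solvable case. Hence the multiform of \cite{CDS} extends to one with the full number of independent times, Corollary \ref{cor_multiform}.
\item The symmetric Toda flows, and the open and periodic Kostant--Toda chains, are completely integrable with rational integrals on every orbit and in every Lie type, Theorems \ref{th_Toda} and \ref{th_periodic}. This includes all the systems of \cite{DSV}.
\item Rational Gaudin models are integrable by algebraic functions without any genericity assumption, Theorem \ref{th_Gaudin}.
\item More generally, a Lie--Poisson system which is rationally integrable on the dual of an algebraic Lie algebra is integrable on each orbit where it is defined, Theorem \ref{th_reduction}.
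\end{enumerate}

The idea is to start on the cotangent bundle of the group, where the free motion is completely integrable, and to carry a complete family through the reduction. The family is not invariant under the group. We therefore let it flow along a one-parameter subgroup for infinite time, after which it can be adapted to one component of the moment map. For a solvable group this can be repeated until the reduction is finished. For other groups we use a deformation to the normal bundle, at the cost of multivaluedness.

Several ingredients have older origins. Limits of commutative subalgebras were used by Vinberg \cite{Vi}, and their invariance is the mechanism behind Borel's fixed point theorem. Passing to leading terms of rational integrals goes back to Ziglin \cite{Zi}. Our induction along a chain of ideals is modelled on Vergne's construction of polarisations \cite{Ve} and on the proof of \cite[Theorem 1.5.7]{CG}. Completeness on singular orbits was studied for bi-Hamiltonian families by Bolsinov \cite{Bol}, and reduction of integrable systems by proper actions was studied by Zung \cite{Zu}. Our starting point is the theorem of Mishchenko--Fomenko, Sadetov and Vinberg--Yakimova recalled below. It provides \emph{some} complete family on each orbit, whereas we need one that contains prescribed Hamiltonians.

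Section \ref{background} fixes definitions. Section \ref{limits} contains three lemmas on limits of families of functions, and Section \ref{reduction} proves the general theorems. Section \ref{open} deals with open Toda chains, and Section \ref{loop} with Lax matrices that depend on a spectral parameter. Section \ref{ccl} lists what remains open.

\section{Background material}\label{background}

\subsection{Complete integrability}

Let $k$ be a field of characteristic zero, for instance $\RR$ or $\CC$, with algebraic closure $\bar k$. Varieties are geometrically irreducible and groups are linear algebraic. Subfields of a function field $k(Z)$ are assumed to contain $k$. For such a subfield $\F$, we write $\F^\perp$ for the $k(Z)$-vector space of rational vector fields which annihilate $\F$. Its codimension is the transcendence degree $\trdeg\F$.

Let $Y$ be a Poisson variety of dimension $d$ and generic rank $2n$. A subfield $\F\subset k(Y)$ is \emph{involutive} if $\{\F,\F\}=0$. Then $\trdeg\F\le d-n$, and we call $\F$ \emph{complete} if equality holds. The same terms apply in finite extensions of $\bar k(Y)$, to which the bracket extends uniquely.

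\begin{definition}
A set $\A\subset k(Y)$ of Hamiltonians is \emph{rationally integrable} on $Y$ if it lies in a complete involutive subfield of $k(Y)$. It is \emph{integrable by algebraic functions} if it lies in a complete involutive subfield of a finite extension of $\bar k(Y)$.
\end{definition}

In both cases, a transcendence basis of the subfield consists of $d-n$ independent commuting integrals of all the flows of $\A$. Rational integrability is the notion used for the Toda flow in \cite{DLNT,EFS,GS}.

An involutive subfield $\F$ is complete whenever $\F^\perp$ is spanned by Hamiltonian vector fields of elements of $\F$. Indeed, the span of $d\F$ is then its own orthogonal with respect to the Poisson tensor.

We use the following theorem of Vinberg and Yakimova \cite{VY}. For $Y=\g^*$ it is due to Mishchenko and Fomenko \cite{MF} in the semisimple case and to Sadetov \cite{Sa} in general.

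\begin{theorem}\label{th_VY}
Let $G$ be a connected group over $k$ and $Y\subset\g^*$ a $G$-stable subvariety, with the Lie--Poisson bracket. Then $k(Y)$ has a complete involutive subfield.
\end{theorem}

The $G$-invariant functions are Casimirs, so they can always be adjoined to this subfield.

We also need degenerate forms. Let $\omega$ be a $2$-form on a variety $Z$. We call a subfield $\F\subset k(Z)$ \emph{isotropic} if $\omega$ vanishes on $\F^\perp$, that is, on the generic level sets of $\F$. In terms of a transcendence basis $f_1,\dots,f_s$ of $\F$, this reads
\begin{equation}\label{wedge}
\omega\wedge df_1\wedge\dots\wedge df_s=0\,.
\end{equation}
If $Z$ is symplectic of dimension $2n$, then $\F$ is complete involutive if and only if it is isotropic and $\trdeg\F\le n$. Both conditions say that $\F^\perp$ is Lagrangian.

\subsection{Cotangent bundles and Lie dialgebras}

Let $S$ be a connected group with Lie algebra $\s$. Write points of $T^*S=S\times\s^*$ as $(\varphi,\mu)$, and set
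\begin{equation}\label{theta}
L=\Ad^*_\varphi\mu\,,\qquad \theta=(\mu,\varphi^{-1}d\varphi)=(L,d\varphi\,\varphi^{-1})\,,\qquad\omega=d\theta\,.
\end{equation}
Up to sign, $L$ and $\mu$ are Poisson maps to $\s^*$, and functions of $L$ commute with functions of $\mu$. The action
\begin{equation}\label{action}
(\varphi,\mu)\cdot b=(\varphi b,\Ad^*_{b^{-1}}\mu)\,,\qquad b\in S\,,
\end{equation}
preserves $\theta$ and $L$. The vector field $v$ of $e\in\s$ satisfies $\iota_v\omega=-d(\mu,e)$. For $\Lambda\in\s^*$, the map $L$ sends the level set $\{\mu=\Lambda\}\simeq S$ onto the coadjoint orbit $\Or_\Lambda$. On this level set, $\omega$ is the pullback of the Kostant--Kirillov form $\omega_\Or$, with a suitable sign convention.

\begin{lemma}\label{lem_double}
If $\A$ is rationally integrable on $\s^*$, then the functions $H(L)$, $H\in\A$, are rationally integrable on $T^*S$.
\end{lemma}
\begin{proof}
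Let $d=\dim S$, let $2n$ be the generic orbit dimension, and let $\E\supset\A$ be a complete involutive subfield of $k(\s^*)$. The functions $f(L)$ and $f(\mu)$, $f\in\E$, all commute. The differentials of each of these two families span a space of dimension $d-n$. The map $(L,\mu)$ has generic rank $d+2n$, so the two spaces meet in dimension at most $d-2n$. Their sum therefore has dimension at least $d$.
\end{proof}

Now let $G$ be a connected group and let $R:\g\to\g$ satisfy
\[
[RX,RY]-R([RX,Y]+[X,RY])=-[X,Y]\,.
\]
Put $R_\pm=\frac12(R\pm\mathrm{id})$. The map $X\mapsto(R_+X,R_-X)$ identifies the vector space $\g$ with a Lie subalgebra $\g_R\subset\g\oplus\g$. We call the dialgebra $(\g,R)$ \emph{algebraic} if $\g_R$ is the Lie algebra of a connected closed subgroup $G_R\subset G\times G$. For example, if $\g=\g_+\oplus\g_-$ is a sum of Lie algebras of connected closed subgroups $G_\pm$ and $R$ is the difference of the projectors, then $G_R=G_+\times G_-$.

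The $\Ad^*_G$-invariant functions $H_j$ on $\g^*$ commute on each coadjoint orbit $\Or_\Lambda$ of $G_R$, and they generate the Lax equations $\partial_{t_j}L=\ad^*_{R_\pm\nabla H_j(L)}L$. These are the Euler--Lagrange equations of the $1$-form of \cite{CDS},
\begin{equation}\label{multiform}
\Lag=\sum_{j=1}^N\Big(\big(L,\partial_{t_j}\varphi\,\varphi^{-1}\big)-H_j(L)\Big)\,dt_j\,,\qquad\varphi\in G_R\,,
\end{equation}
whose kinetic part is the form $\theta$ of $T^*G_R$ on the level set $\mu=\Lambda$. By \cite[Section 4]{CDS}, the closure relation holds for \eqref{multiform} whenever the $H_j$ are in involution on $\Or_\Lambda$, whether or not they are invariant.

Finally, a connected group is \emph{split solvable} if it is a semidirect product $T\ltimes U$ over $k$, with $T\simeq\GG_m^r$ and $U$ unipotent. Here $\GG_m$ is the multiplicative group, and $\GG_a$ will denote the additive group. Every connected group of triangular matrices is split solvable, as is every connected solvable group over $\CC$.

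\section{Limits of families of functions}\label{limits}

In this section $k$ is algebraically closed and the varieties are smooth.

\subsection{Restriction to a hypersurface}

Let $D\subset Z$ be an irreducible hypersurface and $\F\subset k(Z)$ a subfield. The restrictions to $D$ of those elements of $\F$ which have no pole along $D$ form a subfield $\F|_D\subset k(D)$.

\begin{lemma}\label{lem_restrict}
If some nonzero element of $\F$ vanishes on $D$, then $\trdeg\F|_D=\trdeg\F-1$. Otherwise $\trdeg\F|_D=\trdeg\F$. If $\F$ is isotropic for a regular $2$-form $\omega$, then $\F|_D$ is isotropic for $\omega|_D$.
\end{lemma}
\begin{proof}
If no nonzero element vanishes on $D$, then none has a pole there. Restriction is then an isomorphism $\F\to\F|_D$, and we simply restrict \eqref{wedge}.

Suppose that $f_0\in\F$ vanishes to order $m>0$. Choose $f_1,\dots,f_r\in\F$ whose restrictions form a transcendence basis of $\F|_D$. A nonzero polynomial in $f_1,\dots,f_r$ has order zero along $D$. Comparing orders shows that $f_0,\dots,f_r$ are algebraically independent, so $\trdeg\F\ge r+1$.

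Conversely, functions whose restrictions are algebraically independent over $\F|_D$ are algebraically independent over $\F$. To see this, divide a relation by its coefficient of lowest order and restrict it to $D$. Hence $\dim D-r\le\dim Z-\trdeg\F$, and $\trdeg\F=r+1$.

If $\F$ is isotropic, then $\omega\wedge(df_0/f_0)\wedge df_1\wedge\dots\wedge df_r=0$. The residue of this form along $D$ is $m\,(\omega\wedge df_1\wedge\dots\wedge df_r)|_D$, so $\F|_D$ is isotropic.
\end{proof}

\subsection{Flowing for infinite time}

Let $\Gamma=\GG_a$ or $\GG_m$ act on $Z$, preserving a regular $2$-form $\omega$. Suppose that its generator $v$ satisfies $\iota_v\omega=-df$ for a function $f$. For $g\in k(Z)$, regard $g_t(z)=g(z\cdot t)$ as a rational function on $Z\times\mathbb{P}^1$. Given a subfield $\F\subset k(Z)$, let $\F_t=\{g_t:g\in\F\}$, and define
\begin{equation}\label{two_limits}
\F'=\F_t\big|_{t=\infty}\ \subset\ \F''=\F_t(t)\big|_{t=\infty}\ \subset\ k(Z)\,.
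\end{equation}
Thus $\F'$ consists of the finite asymptotic values of elements of $\F$. In particular, it contains every $\Gamma$-invariant element of $\F$.

\begin{lemma}\label{lem_flow}
Let $\F$ be isotropic, of transcendence degree $s$.
\begin{enumerate}
\item[(i)] $\F''$ is isotropic and $\Gamma$-stable, of transcendence degree $s$.
\item[(ii)] One of the fields $\F'(f)$ and $\F''(f)$ is isotropic, of transcendence degree at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $\F_t(t)$ is the pullback of $\F(t)$ by the automorphism $(z,t)\mapsto(z\cdot t,t)$ of $Z\times\Gamma$, so it has transcendence degree $s+1$. Its level sets lie in the slices $t=\mathrm{const}$, where they are translates of the level sets of $\F$. It is therefore isotropic for the pullback of $\omega$ by the projection to $Z$. Since $1/t$ vanishes at $t=\infty$, Lemma \ref{lem_restrict} shows that $\F''$ is isotropic of transcendence degree $s$. The same lemma gives $\trdeg\F'\ge s-1$.

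For $\gamma\in\Gamma$, the automorphism $(z,t)\mapsto(z\cdot\gamma,\gamma^{-1}t)$ of $Z\times\mathbb{P}^1$ fixes each $g_t$ and preserves $k(t)$. It acts on the hypersurface $t=\infty$ as $\gamma$. Hence $\F''$ is $\Gamma$-stable and $\F'$ consists of $\Gamma$-invariant functions. This proves (i).

Let $\ell=(\F'')^\perp$. If $v\in\ell$, then $df=-\iota_v\omega$ vanishes on $\ell$. So $\F''(f)^\perp=\ell$, and $\F''(f)$ has the required properties. If $v\notin\ell$, then $(\F')^\perp$ contains $\ell\oplus\langle v\rangle$, which has codimension $s-1$. The two spaces are therefore equal, and $\trdeg\F'=s-1$. Since $v(f)=0$, we get
\[
\F'(f)^\perp=\{u\in\ell:\omega(v,u)=0\}\oplus\langle v\rangle\,,
\]
and $\omega$ vanishes on this space.
\end{proof}

\begin{remark}\label{rem_natural}
The construction \eqref{two_limits} respects symmetries. Let $\sigma$ be an automorphism of $Z$ preserving $\F$. Suppose that $\sigma$ commutes with $\Gamma$, or that $\Gamma=\GG_a$ and $\sigma$ rescales its parameter. Then $\sigma$ lifts to an automorphism of $Z\times\mathbb{P}^1$ preserving $\F_t$, $k(t)$ and $t=\infty$, so it preserves $\F'$ and $\F''$. The same holds for Galois automorphisms over a field of definition of the action.
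\end{remark}

\subsection{Deformation to the normal bundle}

\begin{lemma}\label{lem_normal}
Let $(Y,\omega_Y)$ be symplectic of dimension $2n$ and let $\pi:Z\to Y$ be dominant, with $\dim Z=2n+c$. Let $\omega$ be a symplectic form on $X=Z\times k^c$ whose restriction to $Z=Z\times\{0\}$ is $\pi^*\omega_Y$. Let $\A$ be rationally integrable on $X$. Suppose that each $H\in\A$ is regular at the generic point of $Z$, with $H|_Z=\pi^*h$ for some $h\in k(Y)$. Then the functions $h$ are integrable by algebraic functions on $Y$.
\end{lemma}
\begin{proof}
Let $\F\supset\A$ be complete involutive, so that $\trdeg\F=n+c$. On $X\times k$, with points $(z,y,\epsilon)$, let $\widetilde\F$ be the field generated by $\epsilon$ and the functions $g(z,\epsilon y)$, $g\in\F$. Put $D=\{\epsilon=0\}$ and $\E=\widetilde\F|_D$. By Lemma \ref{lem_restrict}, $\trdeg\E=n+c$. Moreover, $\E$ contains the functions $\pi^*h$.

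The elements of $\widetilde\F^\perp$ which are regular along $D$ form a saturated submodule, hence a direct summand, of the module of vector fields over the local ring of $D$. Its rank is $n+c$. The restrictions of these vector fields to $D$ annihilate $\E$, so by dimension they span $\E^\perp$.

The space $\widetilde\F^\perp$ is tangent to the slices $\epsilon=\mathrm{const}$. It is isotropic for the pullback $\omega_\epsilon$ of $\omega$ by $(z,y)\mapsto(z,\epsilon y)$. We have
\[
\omega_\epsilon=\omega_0+\epsilon\,\omega_1+O(\epsilon^2)\,,\qquad\omega_0=\pi^*\omega_Y\,,\qquad\omega_1=\sum_{i=1}^c\big(dy_i\wedge\beta_i+y_i\gamma_i\big)\,,
\]
where $\beta_i=(\iota_{\partial/\partial y_i}\omega)|_Z$ and the $\gamma_i$ are $2$-forms on $Z$. The kernel of $\omega_0$ is
\[
V=\ker d\pi\oplus\langle\partial/\partial y_1,\dots,\partial/\partial y_c\rangle\,,\qquad\dim V=2c\,.
\]
A vector in $\ker d\pi$ annihilated by all the $\beta_i$ lies in the kernel of $\omega$, so it is zero. Thus $\omega_1$ pairs the two summands of $V$ perfectly, and it vanishes on the second one. It follows that $\omega_1$ is nondegenerate on $V$.

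Take $u=u_0+\epsilon u_1+\dots$ and $w=w_0+\epsilon w_1+\dots$ in $\widetilde\F^\perp$. The equation $\omega_\epsilon(u,w)=0$ gives $\omega_0(u_0,w_0)=0$ at order zero. If $u_0,w_0\in V$, it gives $\omega_1(u_0,w_0)=0$ at order one. Hence $\dim(\E^\perp\cap V)\le c$. The projection of $\E^\perp$ to $TY$ is therefore isotropic of dimension at least $n$, so it is Lagrangian.

Let $Q$ be a variety with $k(Q)=\E$, and let $W\subset Y\times Q$ be the closure of the image of $D$. We have shown that the generic fibres of $W\to Q$ are Lagrangian subvarieties of $Y$. On $W$, each $h$ is pulled back from $Q$. At a general point $p=(x,q)$ of $W$, both projections are submersions. If $\ell\subset T_xY$ is the tangent space to the fibre through $p$, we obtain a surjection $T_qQ\to T_xY/\ell$.

Choose an $n$-dimensional subvariety $Q'\subset Q$, smooth at $q$, whose tangent space maps isomorphically onto $T_xY/\ell$. Let $W'$ be the component through $p$ of its preimage in $W$. Then $W'\to Y$ is \'etale at $p$, so $k(W')$ is a finite extension of $k(Y)$. The subfield $k(Q')\subset k(W')$ is isotropic of transcendence degree $n$, hence complete involutive. As $p$ is general, it contains a transcendence basis chosen in advance among the functions $h$. The remaining $h$ are algebraic over it and can be adjoined.
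\end{proof}

\section{Integrability on a coadjoint orbit from reduction}\label{reduction}

\subsection{From the cotangent bundle to an arbitrary orbit}

We return to an arbitrary field $k$ of characteristic zero.

\begin{theorem}\label{th_reduction}
Let $S$ be a connected group and $\A\subset k(\s^*)$. Assume that the functions $H(L)$, $H\in\A$, are rationally integrable on $T^*S$. By Lemma \ref{lem_double}, this holds if $\A$ is rationally integrable on $\s^*$. Let $\Lambda\in\s^*(k)$ be such that the elements of $\A$ are regular at the generic point of $\Or_\Lambda$.
\begin{enumerate}
\item[(i)] The restriction of $\A$ to $\Or_\Lambda$ is integrable by algebraic functions.
\item[(ii)] If $S$ is split solvable, this restriction is rationally integrable over $k$.
\item[(iii)] If $S$ is split solvable, $\A$ is also rationally integrable on every $S$-stable subvariety $Y\subset\s^*$ at whose generic point its elements are regular.
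\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Work over $\bar k$. Let $X=T^*S\times\Or_\Lambda$, with points $(\varphi,\mu,\nu)$ and symplectic form $\omega+\omega_\Or$. By the assumption and Theorem \ref{th_VY} for $\Or_\Lambda$, the functions $H(L)$ are rationally integrable on $X$. Put $Z=\{\mu=\nu\}$, so that $X=Z\times\s^*$ with second coordinate $\mu-\nu$. Writing $\nu=\Ad^*_\psi\Lambda$, we have on $Z$
\[
L=\Ad^*_{\varphi\psi}\Lambda\,,\qquad\theta+(\Lambda,\psi^{-1}d\psi)=\big(\Lambda,(\varphi\psi)^{-1}d(\varphi\psi)\big)\,.
\]
Hence the symplectic form of $X$ restricts to $L^*\omega_\Or$ on $Z$. Now apply Lemma \ref{lem_normal} with $\pi=L$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $d=\dim S$ and $2n=\dim\Or_\Lambda$. Write $S=T\ltimes U$. By the existence and conjugacy of Levi subgroups over $k$ \cite{Mo}, we can choose $T$ so that the stabiliser of $\Lambda$ is
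\[
S_\Lambda=\Phi\ltimes(S_\Lambda\cap U)\,,\qquad\Phi\subset T\,.
\]
The group $S_\Lambda\cap U$ is connected, but $\Phi$ need not be. We keep track of $\Phi$ in order to obtain single-valued functions on the orbit.

Choose connected normal $k$-subgroups $1=S_0\subset S_1\subset\dots\subset S_d=S$, with $\dim S_i=i$, one of which is $U$. Set
\[
Z_i=\{(\varphi,\mu)\in T^*S:\ \mu|_{\s_i}=\Lambda|_{\s_i}\}\,.
\]
Each $Z_i$ is the product of $S$ with an affine space. It is a smooth hypersurface in $Z_{i-1}$, and it is stable under the action \eqref{action} of $\Phi$. The functions $H(L)$ are regular at the generic point of $Z_d$, hence at that of every $Z_i$.

Call a subfield of $\bar k(Z_i)$ \emph{admissible} if it is isotropic for $\omega|_{Z_i}$, contains the restrictions of all the $H(L)$, and is stable under $\Phi$ and $\mathrm{Gal}(\bar k/k)$. We construct admissible fields $\F_i\subset\bar k(Z_i)$ by induction.

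\paragraph{The initial field.} By assumption, there is a Galois-stable isotropic subfield of $\bar k(Z_0)$ of transcendence degree $d$ which contains the $H(L)$. Apply Lemma \ref{lem_flow}(i) to each factor $\GG_m$ of $T$ in turn, acting by \eqref{action}. The functions $H(L)$ are invariant, so they are retained. By Remark \ref{rem_natural}, the resulting field $\F_0$ is stable under $T$ and the Galois group. It is admissible, and $\trdeg\F_0=d$.

\paragraph{The inductive step.} Let $\beta(X,X')=(\Lambda,[X,X'])$, an alternating form of rank $2n$ on $\s$. Call $i$ a \emph{jump} if no $e\in\s_i\setminus\s_{i-1}$ satisfies $\beta(e,\s_{i-1})=0$.

If $i$ is a jump, put $\F_i=\F_{i-1}|_{Z_i}$. By Lemma \ref{lem_restrict}, this field is admissible and $\trdeg\F_i\le\trdeg\F_{i-1}$.

Suppose that $i$ is not a jump. Let $C\subset S_i$ be the stabiliser of $\Lambda|_{\s_{i-1}}$. It preserves $Z_{i-1}$ and is normalised by $\Phi$. Its Lie algebra
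\[
\mathfrak{c}=\{e\in\s_i:\beta(e,\s_{i-1})=0\}
\]
is a sum of weight spaces of $\Phi$, defined over $k$, and is not contained in $\s_{i-1}$. We choose a one-parameter $k$-subgroup $\Gamma\subset C$, with generator $e\notin\s_{i-1}$, as follows.
\begin{itemize}
\item If $S_i\subset U$, take a weight vector $e\in\mathfrak{c}\setminus\s_{i-1}$ and let $\Gamma=\{\exp te\}\simeq\GG_a$.
\item If $U\subset S_{i-1}$, then $\Phi$ acts trivially on $\s_i/\s_{i-1}$, so $\mathfrak{c}^\Phi\not\subset\s_{i-1}$. Take a maximal $k$-torus in the centraliser of $\Phi$ in $C$. It is split, because it embeds in $S/U$. Its Lie algebra is not contained in $\s_{i-1}$, because the unipotent radical of the centraliser lies in $U$. Choose $\Gamma\simeq\GG_m$ in this torus.
\end{itemize}
The action of $\Gamma$ on $Z_{i-1}$ satisfies $\iota_v\omega=-df$, where
\[
f=(\mu-\Lambda,e)\,.
\]
This function cuts out $Z_i$ in $Z_{i-1}$, and $\Phi$ multiplies it by scalars. By Lemma \ref{lem_flow}(ii) and Remark \ref{rem_natural}, there is an admissible subfield of $\bar k(Z_{i-1})$ which contains $f$ and has transcendence degree at most $\trdeg\F_{i-1}$. Let $\F_i$ be its restriction to $Z_i$. Since $f$ vanishes on $Z_i$, Lemma \ref{lem_restrict} shows that $\F_i$ is admissible and that
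\[
\trdeg\F_i\le\trdeg\F_{i-1}-1\,.
\]

\paragraph{The count.} It follows that $\trdeg\F_d$ is at most the number of jumps. At a jump, the kernel of $\beta|_{\s_i}$ lies in $\s_{i-1}$, hence in the kernel of $\beta|_{\s_{i-1}}$. The rank of $\beta|_{\s_i}$ is then larger than that of $\beta|_{\s_{i-1}}$, and by parity it is larger by at least $2$. So there are at most $n$ jumps, and $\trdeg\F_d\le n$.

\paragraph{Descent to the orbit.} On $Z_d\simeq S$, the form $\omega=L^*\omega_\Or$ has rank $2n$. The isotropic space $\F_d^\perp$ has codimension at most $n$, so it is maximal isotropic. Thus $\trdeg\F_d=n$, and $\F_d^\perp$ contains the kernel of $\omega$. This means that the elements of $\F_d$ are invariant under the identity component of $S_\Lambda$.

Consequently $\Phi$ acts on $\F_d$ through a finite group. The fixed field $\F_d^\Phi$ lies in $\bar k(S/S_\Lambda)=\bar k(\Or_\Lambda)$ and has transcendence degree $n$. It is isotropic by \eqref{wedge}, and it contains the restriction of $\A$. Being Galois-stable, it is spanned over $\bar k$ by $\F_d^\Phi\cap k(\Or_\Lambda)$. The latter is the required complete involutive subfield.
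\end{proof}

\begin{proof}[Proof of (iii)]
Let $k'=k(Y)^S$, and let $2n$ be the generic orbit dimension in $Y$. By Rosenlicht's theorem on rational quotients \cite{Ro}, $k(Y)$ is the function field over $k'$ of a single coadjoint orbit, and $\trdeg k'=\dim Y-2n$. This orbit has a $k'$-point, since every homogeneous space of a split solvable group has a rational point \cite[Theorem 15.11]{Bor}. The assumption of the theorem persists over $k'$. Part (ii) over $k'$ gives an involutive subfield of $k(Y)$ which contains $k'$ and the restriction of $\A$, and has transcendence degree $n$ over $k'$. Its transcendence degree over $k$ is $\dim Y-n$.
\end{proof}

\begin{remark}
Restriction to hypersurfaces alone would not prove such a statement. Take $\{x_1,x_2\}=1$ and $\{x_3,x_4\}=c^2$, with $c$ a Casimir and the other brackets zero. The field $k(c,\,x_3+cx_1,\,x_4-cx_2)$ is complete involutive, but its restriction to $c=0$ consists of Casimirs. Lemma \ref{lem_flow} prevents this loss by changing the family before it is restricted.
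\end{remark}

\subsection{Lie dialgebras and their Lagrangian multiforms}

\begin{theorem}\label{th_dialgebra}
Let $(\g,R)$ be an algebraic Lie dialgebra over $k$, and let $\Or_\Lambda$, $\Lambda\in\g^*(k)$, be any coadjoint orbit of $G_R$. Let $\A$ be the set of $\Ad^*_G$-invariant rational functions on $\g^*$ which are regular at the generic point of $\Or_\Lambda$. Then $\A$ is integrable by algebraic functions on $\Or_\Lambda$.

If $G_R$ is split solvable, then $\A$ is rationally integrable on $\Or_\Lambda$. In that case, the invariant polynomials are also rationally integrable on every $G_R$-stable subvariety of $\g^*$.
\end{theorem}
\begin{proof}
Write points of $T^*G$ as $(a,\alpha)$. By Theorem \ref{th_VY} and Lemma \ref{lem_double}, applied to $G$, the functions $H(\Ad^*_a\alpha)=H(\alpha)$, $H\in\A$, are rationally integrable on $T^*G$. For $\varphi=(\varphi_+,\varphi_-)\in G_R$, define a map $T^*G_R\to T^*G$ by
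\[
a=\varphi_-^{-1}\varphi_+\,,\qquad\alpha=\Ad^*_{\varphi_+^{-1}}L\,.
\]
This is the usual factorisation map, see \cite{RSTS} and \cite[Section 4]{CDS}. Since $R_+-R_-=\mathrm{id}$, we have
\[
(\alpha,a^{-1}da)=\big(L,\,d\varphi_+\varphi_+^{-1}-d\varphi_-\varphi_-^{-1}\big)=(L,d\varphi\,\varphi^{-1})\,.
\]
The map is therefore symplectic, and hence \'etale. It pulls $H(\alpha)$ back to $H(L)$. So the functions $H(L)$ are rationally integrable on $T^*G_R$, and Theorem \ref{th_reduction} applies with $S=G_R$.
\end{proof}

\begin{corollary}\label{cor_multiform}
In the setting of Theorem \ref{th_dialgebra}, let $k=\CC$ and $\dim\Or_\Lambda=2n$. Let $H_1,\dots,H_N\in\A$ be independent on $\Or_\Lambda$. There are algebraic functions $H_{N+1},\dots,H_n$ on $\Or_\Lambda$ such that $H_1,\dots,H_n$ are independent and the multiform \eqref{multiform}, extended to $n$ times, satisfies the closure relation wherever they are regular. If $G_R$ is split solvable, these functions can be taken rational, and the statement also holds for $k=\RR$.
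\end{corollary}
\begin{proof}
Extend $H_1,\dots,H_N$ to a transcendence basis of the field given by Theorem \ref{th_dialgebra}. These functions are in involution, which gives closure by \cite[Section 4]{CDS}.
\end{proof}

\begin{remark}
Multivalued integrals also give single-valued ones. The coefficients of the minimal polynomial of an algebraic integral are rational integrals. Hence, for every algebraic dialgebra and every orbit, the generic common level sets of the rational integrals are isotropic. The hierarchy is thus integrable in the noncommutative sense by rational functions.
\end{remark}

\section{Open Toda chains on arbitrary orbits}\label{open}

\paragraph{Symmetric form:} Let $G$ be a connected semisimple group over $\RR$, with Cartan decomposition $\g=\mathfrak{k}\oplus\mathfrak{p}$ and Iwasawa decomposition $\g=\mathfrak{k}\oplus\s$, where $\s=\mathfrak{a}\oplus\mathfrak{n}$. The group $S$ with Lie algebra $\s$ is split solvable, and the Killing form identifies $\s^*$ with $\mathfrak{p}$. The Toda Hamiltonians are the restrictions to $\mathfrak{p}$ of the invariant polynomials on $\g$. For $\g=\mathfrak{sl}(N,\RR)$, this is the Toda hierarchy on traceless symmetric matrices. Its tridiagonal orbit is the chain in Flaschka coordinates of \cite[Section 5]{CDS}.

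\paragraph{Kostant form:} Let $\g=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ be split semisimple over $k$, with Borel subalgebras $\mathfrak{b}_\pm$. Let $\varepsilon$ be the sum of the negative simple root vectors. For the splitting $\g=\mathfrak{n}_+\oplus\mathfrak{b}_-$, the affine space $\varepsilon+\mathfrak{b}_+\subset\g\simeq\g^*$ is $G_R$-stable and is identified with $\mathfrak{b}_-^*$. The Hamiltonians are again the invariant polynomials. Each ideal $\mathfrak{i}\subset\mathfrak{n}_-$ of $\mathfrak{b}_-$ defines a stable subspace $\varepsilon+(\mathfrak{b}_+\cap\mathfrak{i}^\perp)$. These are the phase spaces of the intermediate Toda systems of \cite{DSV}.

\begin{theorem}\label{th_Toda}
In both forms, the Toda hierarchy is rationally integrable on every coadjoint orbit. It is also rationally integrable on every subvariety of the phase space which is stable under the coadjoint action. In particular, every intermediate Toda system is Liouville integrable.
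\end{theorem}
\begin{proof}
In the Kostant form, $G_R=N_+\times B_-$ is split solvable, so Theorem \ref{th_dialgebra} applies.

For the symmetric form, we check the assumption of Theorem \ref{th_reduction} for $S$. Let $K\subset G$ be the connected subgroup with Lie algebra $\mathfrak{k}$. The map $S\to K\backslash G$ is \'etale, so it lifts to an \'etale symplectic map $T^*S\to T^*(K\backslash G)$. Composing with the moment map of $G$ gives
\[
J:T^*S\to\g\,,\qquad J=\Ad_{\varphi^{-1}}L\,,\quad L\in\mathfrak{p}\,.
\]
This map is Poisson up to sign, and it is dominant onto the Zariski closure $Y$ of $\Ad_G\mathfrak{p}$. The generic orbits in $Y$ are those of regular elements of $\mathfrak{a}$. They have dimension $2\dim\mathfrak{n}$, and each meets $\mathfrak{a}$ in a finite set. Hence $\dim Y=2\dim\mathfrak{n}+\dim\mathfrak{a}$.

By Theorem \ref{th_VY}, $\RR(Y)$ has an involutive subfield of transcendence degree $\dim\mathfrak{n}+\dim\mathfrak{a}=\dim S$ which contains the invariant polynomials $H$. Its pullback by $J$ is complete involutive on $T^*S$ and contains $H(J)=H(L)$.
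\end{proof}

The skew-symmetric $r$-matrix of \cite[Section 6]{CDS} has $G_R\subset B_+\times B_-$, which is split solvable. By Theorem \ref{th_dialgebra}, its hierarchy is also rationally integrable on every orbit.

\begin{remark}
Rational integrals cannot be replaced by polynomials in the entries of $L$. Every Toda trajectory of real symmetric matrices converges to a diagonal matrix, see \cite{DLNT}. A polynomial integral therefore takes finitely many values on each isospectral subset of an orbit, so it depends algebraically on the spectral invariants.
\end{remark}

\section{Periodic Toda chain and rational Gaudin model}\label{loop}

For loop algebras, we check completeness at a generic point and then apply Theorem \ref{th_reduction}. Generic completeness is classical in this setting \cite{vMM,RSTS,BA}, and we include the short arguments in the form that we need.

Let $\g$ be split simple over $k=\RR$ or $\CC$, with Killing form $\kappa$ and basic invariant polynomials $P_1,\dots,P_r$. Completeness is a rank condition, so it can be checked over $\CC$. We use three standard facts \cite{Ko59,Ko63}:
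\begin{itemize}
\item the nonregular elements of $\g$ have codimension at least two;
\item at a regular element $x$, the gradients $\nabla P_j(x)$ form a basis of the centraliser of $x$;
\item a sum of nonzero root vectors for the simple roots and the lowest root is regular.
\end{itemize}
If $X(\lambda)$ is regular for every $\lambda\in\CC^\times$, then $\ad X$ has constant rank, and the second fact has the following consequence.
\begin{itemize}
\item[$(*)$] The kernel of $\ad X$ on $\g[\lambda^{\pm1}]$ is the free $\CC[\lambda^{\pm1}]$-module with basis $\nabla P_j(X)$. Its image consists of the elements which are $\kappa$-orthogonal to all the $\nabla P_j(X)$ for every $\lambda$.
\end{itemize}
The same holds for $\g[\lambda]$ if $X(\lambda)$ is a polynomial which is regular for every $\lambda\in\CC$.

\subsection{Periodic Toda chain}

Give $\Lg=\g[\lambda^{\pm1}]$ the principal grading, in which simple root vectors have degree $1$ and $\lambda$ has degree $h$, the Coxeter number. Let $\varepsilon\in\Lg_{-1}$ be the sum of the negative simple root vectors and $\lambda^{-1}$ times a highest root vector. For $m\ge0$, the splitting $\Lg=\Lg_{>0}\oplus\Lg_{\le0}$ gives the phase space
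\[
M_m=\varepsilon+\Lg_0\oplus\dots\oplus\Lg_m\simeq\s^*\,,\qquad\s=\Lg_{\le0}/\Lg_{<-m}\,.
\]
Here $\s$ is the Lie algebra of a split solvable group, and $M_m$ is a Poisson subvariety of $M_{m+1}$. The commuting Hamiltonians are the coefficients of $P_j(L(\lambda))$. Up to sign, their vector fields are $[C_{\le0},L]$ with $C=\lambda^l\nabla P_j(L)$, $l\in\mathbb{Z}$. The usual periodic chain is the case $m=1$.

\begin{theorem}\label{th_periodic}
The periodic Toda hierarchy is rationally integrable on every coadjoint orbit in $M_m$, for every $m$.
\end{theorem}
\begin{proof}
After enlarging $m$, we may assume that $m>h$ and $m\equiv1\pmod h$. For each $\lambda\ne0$, evaluation maps $M_m$ onto $\g$. Hence a generic $L\in M_m$ is regular for all $\lambda\ne0$. The same is true of its top component $L_m$ and of $\varepsilon$.

Let $\delta L\in\Lg_0\oplus\dots\oplus\Lg_m$ be annihilated by the differentials of the Hamiltonians. By $(*)$, $\delta L=[X,L]$ for some $X\in\Lg$. If the top component of $X$ has positive degree, it commutes with $L_m$. By $(*)$, it is then the top component of a linear combination of the $\lambda^l\nabla P_j(L)$. Subtracting this combination from $X$ leaves $\delta L$ unchanged. We may thus assume that $X\in\Lg_{\le0}$.

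The lowest component of $X$ now commutes with $\varepsilon$, because $\delta L$ has no component of negative degree. It is therefore the lowest component of a linear combination $C$ of the $\lambda^l\nabla P_j(L)$. Replacing $X$ by $X-C_{\le0}$ raises its lowest degree and changes $\delta L$ by a Hamiltonian vector field of the hierarchy. After finitely many steps, $X=0$.

So $\delta L$ is a combination of these vector fields, and the Hamiltonians generate a complete involutive subfield of $k(M_m)$. Theorem \ref{th_reduction}(ii) finishes the proof.
\end{proof}

\subsection{Rational Gaudin model}

Let $k=\CC$. Fix distinct points $\zeta_1,\dots,\zeta_N$ and positive integers $m_1,\dots,m_N$, and consider
\[
L(\lambda)=\Omega+\sum_{i=1}^N\sum_{p=1}^{m_i}\frac{X_{i,p}}{(\lambda-\zeta_i)^p}\,.
\]
The polar part at $\zeta_i$ is an element of the dual of $\g[t]/t^{m_i}\g[t]$. The Gaudin Hamiltonians are the coefficients of the partial fraction expansions of $P_j(L(\lambda))$. For $m_i=1$, this is the model of \cite[Section 7]{CDS}.

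\begin{theorem}\label{th_Gaudin}
For every $\Omega\in\g$ and every choice of coadjoint orbits for the polar parts, the Gaudin hierarchy is integrable by algebraic functions.
\end{theorem}
\begin{proof}
We treat $\Omega$ as a variable. Let $\s$ be the direct sum of the algebras $\g[t]/t^{m_i}\g[t]$ and an abelian algebra whose dual is parametrised by $\Omega$. The phase spaces in the statement are the coadjoint orbits in $\s^*$. By Theorem \ref{th_reduction}(i), it is enough to show that the Hamiltonians and the components of $\Omega$ generate a complete involutive subfield of $\CC(\s^*)$.

Put $A(\lambda)=\prod_i(\lambda-\zeta_i)^{m_i}L(\lambda)$, a polynomial of degree $m=\sum_i m_i$ with leading coefficient $\Omega$. Generically, $\Omega$ and all the $A(\lambda)$, $\lambda\in\CC$, are regular. For $z\ne\zeta_i$, the Hamiltonian vector field of $P_j(A(z))$ is a nonzero multiple of
\[
\Big[\frac{\nabla P_j(A(\lambda))-\nabla P_j(A(z))}{\lambda-z}\,,\,A(\lambda)\Big]=\sum_{l\ge1}z^{l-1}\big[(\lambda^{-l}\nabla P_j(A))_+\,,\,A\big]\,,
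\]
where $+$ denotes the polynomial part. So each $[(\lambda^{-l}\nabla P_j(A))_+,A]$ with $l\ge1$ is a combination of vector fields of the hierarchy. For $l\le0$ this expression is zero.

Let $\delta A$, of degree less than $m$, be annihilated by the differentials of the Hamiltonians. By $(*)$, $\delta A=[X,A]$ with $X\in\g[\lambda]$. The leading coefficient of $X$ commutes with $\Omega$, so it is a combination of the $\nabla P_j(\Omega)$. We can remove it by subtracting from $X$ a combination of the $(\lambda^{-l}\nabla P_j(A))_+$. By induction on the degree of $X$, the vector $\delta A$ is a combination of vector fields of the hierarchy.
\end{proof}

\section{Conclusion}\label{ccl}

For an algebraic Lie dialgebra, the supply of commuting integrals places no restriction on the orbit. The Lax hierarchy always extends to a complete one, and so does its Lagrangian multiform. For the Toda flows, the additional integrals are rational. They are obtained from a complete family on the cotangent bundle by finitely many limits and restrictions, although the proof gives no closed formula for them.

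Three questions are left open. When $G_R$ is not split solvable, we do not know whether the commuting integrals can always be chosen single-valued. In the split solvable case, our integrals may have poles on the orbit, and we do not know on which orbits these can be avoided. Finally, the method uses algebraic one-parameter subgroups, and it does not cover dialgebras for which $\g$ or $\g_R$ is not algebraic.

\end{document}
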